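\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rev}{\rightleftharpoons}

\title{A graph minor theorem for chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inheritance theorems deduce multistationarity or oscillation in a chemical reaction network (CRN) from the presence of a smaller network. They lead to the search for the minimal networks, or atoms, with a given behaviour. We ask when finitely many atoms suffice. We define minors of mass action CRNs, show that robust behaviours are inherited from minors, and prove that CRNs of bounded width are well-quasi-ordered by the minor relation. These include all reversible modification systems with a bounded number of enzymes, however many substrate forms and reactions they have. In such a class every heritable behaviour, for example multistability, stable oscillation or chaos, is characterised by a finite list of atoms and can be recognised in polynomial time. Both underlying restrictions matter. Reversible bimolecular CRNs of unbounded width have infinitely many atoms of multistationarity. If irreversible reactions are unrestricted, then deciding multistationarity is NP-hard with only two nonlinear reactions.
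\end{abstract}

\section{Introduction and context of the paper}

A model of a signalling pathway may have hundreds of species, while the mechanisms that we understand have a handful. The study of motifs rests on the hope that a switch or a clock in a large network can always be traced to one of a short list of small networks inside it. Joshi and Shiu \cite{JS13} gave this hope a mathematical form. One orders chemical reaction networks (CRNs) so that a behaviour passes from smaller networks to larger ones, and then looks for the minimal networks with the behaviour, its \emph{atoms}. Banaji and Pantea \cite{BP} constructed such an order on arbitrary CRNs for two behaviours: multiple positive nondegenerate equilibria (MPNE) and multiple positive linearly stable equilibria (MPSE). They left two tasks for the future, to improve the order and to describe its atoms.

The first task has advanced steadily. Six kinds of enlargement are now known to preserve nondegenerate equilibria, periodic orbits and local bifurcations \cite{B18,B20,BBH22,B23,BBH23}. For the second task there are complete lists in various families of small networks (for example \cite{BB,TZ}). Once size is unrestricted, infinite sequences of atoms appear \cite{J13,JS15,CJPT}. We know of no earlier result which guarantees, for general behaviours in networks of unbounded size, that the search for atoms ends.

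We prove such a result. We define what it means for one CRN to be a \emph{minor} of another, and attach to each CRN a number, its \emph{width}. Roughly, a CRN has small width if it consists of reversibly interconverting species coupled through a few shared ones, such as enzymes. Its graph of interconversions can be arbitrary. The main conclusion is the following.

\begin{quote}
\emph{Fix $k$ and any behaviour which is inherited from minors. There is a finite list of CRNs such that a CRN of width at most $k$ admits the behaviour if and only if it has a minor in the list.}
\end{quote}

The behaviour may be MPNE, the existence of seventeen stable equilibria, stable oscillation, or the presence of a horseshoe. In each case inheritance from finitely many networks becomes a necessary condition as well as a sufficient one. A polynomial-time test follows. This holds even for oscillation, although the existence of a periodic orbit is not given by any evident algebraic condition on the rate constants.

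The proofs rest on two established theories. Inheritance from minors is proved by singular perturbation, with a scaling adapted from \cite[Theorem~5]{BP} and \cite{B20,BBH23}. The underlying elimination of fast species is classical; see also \cite{FW,SWF}. Finiteness comes from the labelled graph minor theorem of Robertson and Seymour \cite{RS23}, which we quote. The new step is a notion of minor strict enough to preserve dynamics and yet loose enough for that theorem to apply. The main obstacle is that deleting part of a CRN can create conservation laws, which can change its dynamics entirely. Graph minor theory does not enter by accident: we exhibit CRNs for which the absence of MPNE is equivalent to planarity.

Section~\ref{secback} contains the background and the definition of a minor, which Section~\ref{secex} illustrates. The results are stated in Section~\ref{secres}. In Section~\ref{secbio} we apply them to enzymatic networks and find one of the finite lists explicitly. The proofs of the theorems are in Section~\ref{secproofs}.

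\section{Background on CRNs}\label{secback}

We identify a finite set $X$ of species with the standard basis of $\R^X$. A \emph{complex} is a vector in $\Z^X_{\geq0}$, and its \emph{size} is the sum of its entries. A \emph{reaction} $a\to b$ is a pair of distinct complexes, and its \emph{vector} is $b-a$. A CRN $\cR$ is a finite set of reactions on $X$; some species may be unused. The \emph{stoichiometric subspace} $\cS(\cR)$ is the span of the reaction vectors.

A reaction of $\cR$ is \emph{reversible} if its reverse is also in $\cR$. We call $\cR$ \emph{reversible} if all its reactions are, and \emph{reversibly spanned} if the vectors of its reversible reactions span $\cS(\cR)$.

The kinetics is always mass action, with arbitrary positive rate constants:
\[
\dot x=\sum_{(a\to b)\in\cR}\kappa_{a\to b}\,x^a\,(b-a).
\]
A \emph{positive class} is a nonempty intersection of a coset of $\cS(\cR)$ with the positive orthant. Nondegeneracy, hyperbolicity and linear stability are understood relative to a positive class. A CRN \emph{admits} a behaviour if it occurs on some positive class for some rate constants.

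\begin{defn}[Reductions and minors]\label{defminor}
Let $\cR$ and $\cR'$ be CRNs with species $X\subseteq X'$. We call $\cR$ a \emph{reduction} of $\cR'$ if there is a subspace $W$, spanned by vectors of reversible reactions of $\cR'$, such that
\begin{enumerate}
\item[(M1)] $W\cap\R^X=0$;
\item[(M2)] $\cS(\cR')=\cS(\cR)+W$;
\item[(M3)] each reaction $a\to b$ of $\cR$ has a \emph{lift}, namely a reaction $a'\to b'$ of $\cR'$ with $a'-a\in W$ and $b'-b\in W$.
\end{enumerate}
A \emph{minor} of $\cR'$ is a CRN obtained from it by finitely many reductions and renamings of species.
\end{defn}

The reactions spanning $W$ are to be thought of as fast. They are contracted, and the reactions which are neither contracted nor used as lifts are deleted. By (M1), distinct reactions have distinct lifts, and $X=X'$ forces $W=0$. So a proper minor has fewer species or fewer reactions, and the minor relation is a partial order on CRNs up to renaming.

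A property of CRNs is \emph{heritable} if every CRN having a minor with the property also has the property. An \emph{atom} of the property is a CRN which has it while none of its proper minors does.

A reflexive, transitive relation $\leq$ is a \emph{well-quasi-order} (wqo) if every infinite sequence $q_1,q_2,\ldots$ has $q_i\leq q_j$ for some $i<j$. Finite sets, and finite unions and products of wqos, are wqos. Every subset $U$ of a wqo has a finite subset $U_0$ such that each member of $U$ lies above a member of $U_0$.

\section{An extended example}\label{secex}

\textbf{Base network.} We start from the Schl\"ogl network
\[
0\rev A,\qquad 2A\rev 3A. \tag{$\cR_0$}
\]
Suitable rate constants give $\dot a=-(a-1)(a-2)(a-3)$, so $\cR_0$ admits MPSE.

\medskip\noindent\textbf{Modification 1: a species may be replaced by a connected graph.} In
\[
0\rev A,\qquad A\rev B\rev B',\qquad B+B'\rev 3B' \tag{$\cR_1$}
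\]
the two original reactions no longer have a species in common. Take $W$ to be spanned by $B-A$ and $B'-B$. Then $B+B'\rev3B'$ lifts $2A\rev3A$, and $\cR_0$ is a reduction of $\cR_1$.

\medskip\noindent\textbf{Modification 2: the edges of the graph may be enzymatic.} In
\[
0\rev A,\qquad A+E\rev C\rev B+E,\qquad 2B\rev3B \tag{$\cR_2$}
\]
let $W$ be spanned by the vectors of the two enzymatic steps. It contains $B-A$, and again $\cR_0$ is a reduction.

\medskip\noindent\textbf{Modification 3: further routes do no harm.} Add $A+F\rev D\rev B+F$ to $\cR_2$ and add $D-A-F$ to the generators of $W$. Then $\cR_0$ is still a reduction.

\medskip\noindent\textbf{Modification 4: new net reactions can do harm.} The CRN $A+2B\to3B$, $B\to A$ admits MPNE, but no longer does so once $0\rev A$ is added \cite[Section~3]{BP}. Condition (M2) excludes this enlargement.

\medskip\noindent\textbf{Modification 5: contraction can accumulate stoichiometry.} For $n\geq2$ consider
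\[
0\rev P_1,\qquad P_1+P_i\rev P_{i+1}\ \ (1\leq i<n),\qquad P_n\rev P_n+P_1. \tag{$\mathcal{P}_n$}
\]
Contracting the polymerisation steps gives $0\rev P_1$, $nP_1\rev(n+1)P_1$. The number $n$ survives in every multistationary minor (Theorem~\ref{thminf}). A finiteness theorem must therefore bound how much of a shared species can be bound up in another.

\section{Results on minors and atoms}\label{secres}

\begin{thm}[Inheritance from minors]\label{thminh}
Let $\cR$ be a reduction of $\cR'$. Fix rate constants for $\cR$, a compact subset $K$ of one of its positive classes, and $r\geq1$. For each small $\epsilon>0$ there are rate constants for $\cR'$, and a $C^r$ embedding of a fixed neighbourhood of $K$ into a positive class of $\cR'$, with the following properties. The image is locally invariant, normally hyperbolic and attracting. The vector field on it, pulled back by the embedding, tends to that of $\cR$ in $C^r$ as $\epsilon\to0$.

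Consequently, it is a heritable property to admit, simultaneously, at least prescribed numbers of nondegenerate equilibria, linearly stable equilibria, hyperbolic periodic orbits and linearly stable periodic orbits. So is admitting a hyperbolic periodic orbit with a transverse homoclinic orbit.
\end{thm}

For mass action kinetics this contains Theorems~1 and~5 of \cite{BP}. What it adds is that an existing reaction may be moved to other complexes, as in $\cR_1$ and $\cR_2$.

The following class is the simplest to which the main theorem applies.

\begin{defn}[$k$-hub networks]\label{defhub}
A reversible CRN is a \emph{$k$-hub network} if it has a set $H$ of at most $k$ species, the \emph{hubs}, and for each other species $v$ a \emph{content} $\gamma(v)\in\Z^H_{\geq0}$ of size at most $k$, such that:
\begin{enumerate}
\item[(i)] each complex has size at most $k$ and contains at most one molecule that is not a hub;
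\item[(ii)] each reaction $u+p\to v+q$, with $u\neq v$ not hubs and $p,q\in\Z^H_{\geq 0}$, satisfies $\gamma(u)+p=\gamma(v)+q$.
\end{enumerate}
\end{defn}

So hubs may bind, dissociate and catalyse, but converting one non-hub into another neither creates nor destroys them. Other reactions, such as inflows, outflows and reactions among hubs, are subject only to (i). The number of species is not bounded.

We obtain a larger class by allowing the vertices and edges of the graph of non-hubs to carry networks of the same kind. A \emph{module} is a CRN $M$ together with an ordered list $H$ of its species, called \emph{ports}. Its other species are \emph{internal}. Its \emph{net space} is
\[
N(M)=\cS(M)\cap\R^H .
\]

\begin{defn}[Depth and width]\label{defwidth}
Fix $k\geq1$. A module of \emph{depth $0$} is a reversibly spanned module with no internal species whose complexes have size at most $k$.

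A module of \emph{depth $d+1$} with ports $H$ is the union of a module $M_0$ of depth $0$ on $H$ and finitely many \emph{components} (possibly none), which share no species outside $H$. A component $\cK$ is specified by:
\begin{itemize}
\item a connected, loopless, directed multigraph $G$ whose vertices are species outside $H$;
\item for each vertex $v$, a content $\gamma(v)\in\Z^H$ with $\|\gamma(v)\|_1\leq k$; we write $\bar v=v-\gamma(v)$;
\item for each vertex $v$, a module $M_v$ of depth $d$ with ports $(H,v)$;
\item for each edge $e$ from $u$ to $v$, a module $M_e$ of depth $d$ with ports $(H,u,v)$ and $N(M_e)=\R(\bar v-\bar u)$.
\end{itemize}
The modules $M_v$ and $M_e$ are the \emph{pieces} of $\cK$, and $\cK$ is their union. An internal species of one piece belongs to no other piece. Connectedness of $G$ ignores directions, which serve only to order the ports.

A CRN has \emph{width at most $k$} if it is the union of a module of depth $k$ with at most $k$ ports and a set of reactions on these ports, reversible or not, whose complexes have size at most $k$. All these data together form a \emph{description} of the CRN.
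\end{defn}

By induction, a module of depth $d$ also has depth $d+1$, and every such module is reversibly spanned. Every CRN has finite width, since all of its species can be made ports.

A $k$-hub network is a module of depth $1$, and so has width at most $k$. Indeed, take the hubs as ports and the other species as vertices. Each reversible reaction as in (ii) is an edge module, and its vector is $\bar v-\bar u$. The reactions whose only non-hub is $v$ form $M_v$, and the reactions among hubs form $M_0$.

The next two theorems are the main results.

\begin{thm}[Well-quasi-ordering]\label{thmwqo}
For each $k$, every infinite sequence $\cR_1,\cR_2,\ldots$ of CRNs of width at most $k$ has $i<j$ such that $\cR_i$ is a minor of $\cR_j$.
\end{thm}

\begin{thm}[Finitely many atoms]\label{thmatoms}
Fix $k$ and a heritable property.
\begin{enumerate}
\item[(a)] There is a finite set $\mathcal{A}$ of atoms of the property such that a CRN of width at most $k$ has the property if and only if it has a minor in $\mathcal{A}$. In particular, only finitely many atoms have width at most $k$.
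\item[(b)] There is a polynomial-time algorithm which decides the property for CRNs of width at most $k$, given with a description. For $k$-hub networks no description need be supplied.
\end{enumerate}
\end{thm}

\begin{remark}[Reduced models]
Part (a) gives a number $n_0$, depending only on $k$ and the behaviour, such that any CRN of width at most $k$ admitting the behaviour inherits it from a minor with at most $n_0$ species. The existence of a small explanatory model is thus guaranteed in advance.
\end{remark}

\begin{remark}[Notes on Theorem~\ref{thmatoms}]
The theorem is not effective. It does not bound $n_0$ or produce the algorithm, and the exponent in the running time depends on $k$ and on the property. This route from a wqo to an algorithm is due to Fellows and Langston \cite{FL}; see \cite{PTW} for a recent version for coloured graphs.
\end{remark}

The last two theorems mark the limits of these results. The first shows that the bound on width cannot be dropped.

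\begin{thm}[Unbounded width]\label{thminf}
Each of the reversible bimolecular CRNs $\mathcal{P}_n$ admits MPNE, but any CRN which admits MPNE is a minor of only finitely many of them.
\end{thm}

The second concerns reversibility. Let $D$ be a loopless digraph with four distinct vertices $s_1,t_1,s_2,t_2$. Let $\mathcal{N}(D)$ be the CRN on the vertices of $D$ with reactions $u\to v$ for each arc $(u,v)$, $0\rev v$ for each vertex $v$, and
\[
t_1+2s_2\rev0,\qquad t_2+2s_1\rev0 .
\]

\begin{thm}[Disjoint paths]\label{thmpaths}
$\mathcal{N}(D)$ admits MPNE if and only if $D$ has vertex-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.
\end{thm}

\begin{remark}[Hardness and planarity]
The existence of such paths is NP-complete \cite{FHW}. Each $\mathcal{N}(D)$ satisfies every condition for a $4$-hub network except that its unimolecular reactions may be irreversible. So, unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{thmatoms}(b) fails without reversibility, whatever order on CRNs is used.

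If $D$ is symmetric, then $\mathcal{N}(D)$ is a $4$-hub network. Suppose also that the underlying graph is $4$-connected. By the two paths theorem \cite{Sey,Tho}, $\mathcal{N}(D)$ then forbids MPNE exactly when this graph can be drawn without crossings in a disc, with $s_1,s_2,t_1,t_2$ on the boundary in that order.
\end{remark}

\section{A biologically motivated example}\label{secbio}

In a post-translational modification system \cite{TG}, enzymes convert substrate forms into one another through networks of enzyme--substrate complexes. Suppose that all steps are reversible and that there are at most $k$ enzymes, where $k\geq2$. Take the enzymes as hubs. Give each free form content $0$, and give each intermediate the enzyme it contains. This is a $k$-hub network for any number of substrates, sites, conformations and intermediates.

A substrate form which acts as an enzyme is simply counted as a hub. For instance, the Huang--Ferrell MAPK cascade studied in \cite[Section~5]{BP}, with catalysis made reversible, has six hubs: four enzymes and two active kinases. It still has six after any number of inactive forms is added.

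\begin{example}[Other families of bounded width]
Nesting allows the number of enzymes to be unbounded.
\begin{itemize}
\item An edge module may contain its own private enzyme.
\item A vertex module $M_v$ may contain substrates of the active form $v$. This gives branched cascades with a bounded number of layers.
\item A bounded set of metabolites may be shared by arbitrarily many enzymes, each with a reversible mechanism involving boundedly many states. The metabolites are the ports, and the states of each enzyme are introduced one at a time, as nested components with one vertex.
\end{itemize}
Irreversible catalysis is allowed where the uncatalysed reaction is also modelled, since $u+E\rev C\to v+E$ together with $u\rev v$ is an edge module of depth $1$.
\end{example}

Any CRN is a reduction, with $W=0$, of the CRN obtained by adding all reverse reactions. So for modification systems with irreversible steps, the finite list still gives a necessary condition.

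We now compute one list. Let $G$ be a connected loopless multigraph whose edges are coloured $E$ or $F$. Let $\cR(G)$ have, for each edge $e=uv$ of colour $E$, the reactions
\[
S_u+E\rev C_e\rev S_v+E,
\]
and similarly for colour $F$. Define two coloured graphs on $\{0,1,2\}$. Both have $E$-edges $01$ and $12$. The graph $G_1$ has $F$-edges $01$ and $12$, and $G_2$ has $F$-edges $01$ and $02$. Thus $\cR(G_1)$ is the reversible double phosphorylation cycle.

\begin{prop}[Two enzymes]\label{proptwo}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\cR(G)$ admits MPNE;
\item[(ii)] $G$ has two spanning trees whose numbers of $E$-edges differ by at least two;
\item[(iii)] $G_1$ or $G_2$ can be obtained from $G$ by deleting and contracting edges.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that (ii) fails, and let $x_E,x_F$ be the free enzyme concentrations at a positive equilibrium. Eliminating the intermediates leaves the balance equations of a Markov chain on $G$, in which each rate is a constant times $x_E$ or $x_F$. By the matrix-tree theorem, as in \cite{TG}, the concentration of $S_v$ is $p_vA+q_vB$. Here $p_v>0$ and $q_v\geq0$ are constants, $A>0$, and $B=Ax_E/x_F$. The enzyme totals are
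\[
x_E(1+c_1A+c_2B)\quad\text{and}\quad x_F(1+c_3A+c_4B),
\]
with constants $c_i\geq0$.

Consider a second equilibrium on the same class, with values $aA$, $bB$, $x_E'$, $x_F'$. Exchanging the two if necessary, assume $a\leq b$. If $a>1$, then all free forms increase and neither free enzyme increases, so total substrate increases. This is impossible, and so is $b<1$, for the same reason. Hence $a\leq1\leq b$. The enzyme totals now give $x_E'/x_E\leq1/a$, strictly if $a<1$, and $x_F'/x_F\geq1/b$, strictly if $b>1$. But $(x_E'/x_E)/(x_F'/x_F)=b/a$. So $a=b=1$ and the equilibria coincide.

(ii)$\Rightarrow$(iii). Let $r_E$, $r_F$ and $r$ be the numbers of edges in maximal forests of the two colour classes and of $G$. Then (ii) says that $r_E+r_F-r\geq2$. If $r_F<r$, contract an $E$-edge joining two components of the $F$-graph. This lowers $r_E$ and $r$ by one and preserves $r_F$. Repeating this, and then doing the same with the colours exchanged, we reach a graph with at least three vertices in which both colour classes are connected and spanning. Contract until three vertices remain, and keep a spanning path of each colour. The result is $G_1$ if the paths have the same middle vertex, and $G_2$ otherwise.

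(iii)$\Rightarrow$(i). Regard $\cR(G)$ as a component with ports $(E,F)$, zero contents, empty vertex modules, and the enzymatic mechanisms as edge modules. These are symmetric in $u$ and $v$, so edges can be directed at will. By Lemma~\ref{lemred} below, $\cR(G_1)$ or $\cR(G_2)$ is a minor of $\cR(G)$. It remains to show that both admit MPNE.

The double phosphorylation cycle with irreversible catalysis admits MPNE \cite[Section~5(b)]{BP}, and it is a reduction of $\cR(G_1)$. Fix suitable rate constants for it. Let $C$ and $C'$ be the intermediates in $S_1\to S_2$ and $S_2\to S_1$. Change the product of $C'$ from $S_1+F$ to $S_0+F$, and multiply the rate constants of all reactions involving $C$ or $C'$ by $\delta>0$. The resulting CRN is a reduction of $\cR(G_2)$, with $W=0$.

Use $S_0$, $S_2$ and the four intermediates as coordinates on a class, and divide the equations for $C$, $C'$ and $S_2$ by $\delta$. The equilibrium equations are then the original ones, apart from a term of order $\delta$ in the equation for $S_0$. By the implicit function theorem, MPNE persists for small $\delta$.
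\end{proof}

\section{Proofs of the theorems}\label{secproofs}

We first state the results that we quote.

\begin{lemma}[Fenichel \cite{Fen}; see also \cite{Jones}]\label{lemfen}
Consider a smooth system $z'=\epsilon\Phi(z,\theta,\epsilon)$, $\theta'=\Psi(z,\theta,\epsilon)$. Let $\psi_0$ be smooth near a compact convex domain with smooth boundary. Suppose that $\Psi(z,\psi_0(z),0)=0$ and that $D_\theta\Psi(z,\psi_0(z),0)$ is Hurwitz there. Then for each $r$ there is a $C^r$ function $\psi(z,\epsilon)$, with $\psi(z,0)=\psi_0(z)$, whose graph over the domain is locally invariant, normally hyperbolic and attracting for each small $\epsilon>0$.
\end{lemma}

Consider finite, loopless, directed multigraphs whose vertices and edges carry labels from a quasi-ordered set. Write $G\leq G'$ if there are
\begin{itemize}
\item pairwise disjoint \emph{branch sets} $B_v\subseteq V(G')$, for $v\in V(G)$, each connected when directions are ignored;
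\item vertices $v^*\in B_v$;
\item distinct edges $e^*$ of $G'$, for $e\in E(G)$, such that $e^*$ runs from $B_u$ to $B_v$ whenever $e$ runs from $u$ to $v$;
\end{itemize}
and the label of each vertex or edge $a$ of $G$ is at most the label of $a^*$.

\begin{lemma}[Robertson and Seymour {\cite[(1.7)]{RS23}}]\label{lemRS}
If the labels form a wqo, then this relation on labelled graphs is a wqo.
\end{lemma}

\begin{lemma}[Higman \cite{Hig}]\label{lemHig}
Order finite families of elements of a wqo by declaring $(q_i)\leq(q'_j)$ if there is an injection $\sigma$ with $q_i\leq q'_{\sigma(i)}$ for all $i$. This relation is a wqo.
\end{lemma}

\begin{lemma}[Robertson and Seymour \cite{RS13}]\label{lemalg}
Fix $t$. Given a graph and vertex sets $Z_1,\ldots,Z_l$ of total size at most $t$, one can decide in polynomial time whether there are pairwise disjoint connected subgraphs containing $Z_1,\ldots,Z_l$ respectively.
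\end{lemma}

\subsection{Proof of Theorem~\ref{thminh}}

Let $Y=X'\setminus X$, and write vectors in $\R^{X'}$ as pairs $(x,y)\in\R^X\times\R^Y$. Choose reversible reactions $(p_i,q_i)\rev(p_i',q_i')$, $i=1,\ldots,m$, whose vectors form a basis of $W$, and call them \emph{fast}. Let $\alpha$ and $\beta$ be the matrices with columns $p_i'-p_i$ and $q_i'-q_i$.

By (M1), $\beta$ has rank $m$. Choose a left inverse $L$ of $\beta$ and set $\pi(x,y)=x-\alpha Ly$. This map vanishes on $W$ and is the identity on $\R^X$. By (M2), the vector of any reaction of $\cR'$ has its $Y$-part in $\operatorname{im}\beta$ and is sent by $\pi$ into $\cS(\cR)$.

\emph{Rate constants.} Choose one lift of each reaction $a\to b$ of $\cR$. No lift is fast, because $\pi$ sends its vector to $b-a\neq0$. Give a reaction of $\cR'$ with source $(p,q)$ the rate constant $c\,\epsilon^{-\|q\|_1}$, where
\[
c=\begin{cases}1/\epsilon&\text{for both directions of a fast reaction},\\
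\kappa_{a\to b}&\text{for the chosen lift of }a\to b,\\
\epsilon&\text{otherwise}.\end{cases}
\]
With $y=\epsilon w$, its rate is $c\,x^pw^q$.

\emph{Coordinates.} Let $P$ be the positive class of $\cR$ containing $K$, and let $\mathbf 1$ denote a vector of ones. Consider the points $(x,y)$ for which $z=\pi(x,y)$ lies in the affine hull of $P$ and $w=\mathbf{1}+\beta\theta$ for some $\theta\in\R^m$. They form a coset of $\cS(\cR)+W=\cS(\cR')$, with coordinates $(z,\theta)$. On it $x=z+\epsilon\alpha Lw$, and the equations are
\begin{equation}\label{eqsf}
\dot z=h(z,\theta,\epsilon),\qquad \epsilon^2\dot\theta=f(x,w)+\epsilon g(z,\theta,\epsilon).
\end{equation}
Here $g$ and $h$ are polynomial, and $f_i=x^{p_i}w^{q_i}-x^{p_i'}w^{q_i'}$. The fast reactions do not contribute to $h$, so
\[
h(z,\theta,0)=\sum_{(a\to b)\in\cR}\kappa_{a\to b}\,z^pw^q\,(b-a),
\]
where $(p,q)$ is the source of the chosen lift of $a\to b$.

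\emph{The critical manifold.} For positive $z$ and $w$, the equation $f(z,w)=0$ is equivalent to
\begin{equation}\label{eqcrit}
\alpha^{\mathrm t}\ln z+\beta^{\mathrm t}\ln w=0 .
\end{equation}
This says that $\theta$ is a critical point of $\sum_jw_j(\ln w_j-1)+\theta^{\mathrm t}\alpha^{\mathrm t}\ln z$. On the polyhedron $\{\theta: w\geq0\}$ this function is strictly convex and coercive. Its slope is $-\infty$ on moving from a boundary point towards $\theta=0$. So it has exactly one critical point $\psi_0(z)$ with $w$ positive. At this point
\[
D_\theta f=-\operatorname{diag}(z^{p_i}w^{q_i})\;\beta^{\mathrm t}\operatorname{diag}(1/w_j)\,\beta .
\]
This is a positive diagonal matrix times a negative definite one, and so is Hurwitz. In particular $\psi_0$ is smooth.

By (M3), the source of the lift of $a\to b$ has the form $(p,q)=(a+\alpha\xi,\beta\xi)$ with $\xi\in\R^m$. Then \eqref{eqcrit} gives $z^pw^q=z^a$. Hence $h(z,\psi_0(z),0)$ is exactly the vector field of $\cR$.

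\emph{Persistence.} In the time $t/\epsilon^2$, system \eqref{eqsf} has the form in Lemma~\ref{lemfen}, with $\Phi=\epsilon h$. Apply the lemma on a compact convex domain in $P$ whose interior contains $K$. For small $\epsilon>0$ the resulting graph lies in the positive orthant. It carries the vector field $h(z,\psi(z,\epsilon),\epsilon)$, which tends to that of $\cR$ in $C^r$. If $m=0$, there is no variable $\theta$ and this conclusion is immediate.

Each of the objects listed in the theorem survives $C^1$-small perturbations, and so occurs on the graph. The normal directions add only eigenvalues with negative real part, Floquet multipliers inside the unit circle, and strong stable directions. So nondegeneracy, hyperbolicity, linear stability and transversality hold relative to the whole class. The claim for minors follows by applying this to each reduction in turn. \qed

\subsection{Proofs of Theorems~\ref{thmwqo} and~\ref{thmatoms}}

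Fix $k$. Modules now come with descriptions, and lists of ports of equal length are identified in order. The induction on depth resembles Ding's argument for graphs without long paths \cite{Ding}, except that each level contains an arbitrary graph.

We use two elementary facts.
\begin{enumerate}
\item[(F1)] Suppose that CRNs $A_i$ share only species in a set $Z$, and that $w_i\in\cS(A_i)$. Then $\sum w_i$ agrees with $w_i$ on the species of $A_i$ outside $Z$. In particular, $(\sum\cS(A_i))\cap\R^Z=\sum(\cS(A_i)\cap\R^Z)$.
\item[(F2)] If $M$ is a reversibly spanned module with ports $H$, then there is a subspace $W^0(M)$, spanned by vectors of reversible reactions, with $\cS(M)=N(M)+W^0(M)$ and $W^0(M)\cap\R^H=0$. To find it, extend a basis of $N(M)$ to a basis of $\cS(M)$ using such vectors.
\end{enumerate}

To control conservation laws we attach an invariant to each component $\cK$. Let $V$ be its vertex set. The ports and the vectors $\bar v$ form a basis of $\R^{H\cup V}$. Define a linear map $q_\cK\colon\R^{H\cup V}\to\R^H\oplus\R$ which is the identity on $\R^H$ and sends every $\bar v$ to $(0,1)$. The \emph{type} of $\cK$ is
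\[
T(\cK)=\sum_{v\in V}q_\cK(N(M_v)).
\]
As the graph is connected, $\ker q_\cK=\sum_eN(M_e)$. So (F1) gives
\begin{equation}\label{eqtype}
\cS(\cK)\cap\R^{H\cup V}=q_\cK^{-1}(T(\cK)).
\end{equation}

\begin{lemma}[Finitely many net spaces]\label{lemnet}
For a fixed depth and number of ports, there are only finitely many net spaces of modules and types of components.
\end{lemma}

\begin{proof}
There are finitely many modules of depth $0$. Suppose that the claim holds at depth $d$ for every number of ports, and consider depth $d+1$. The subspace $q_\cK(N(M_v))$ is determined by $\gamma(v)$ and $N(M_v)$, so it has finitely many possible values. Sums of subspaces drawn from a finite set take finitely many values. Hence there are finitely many types. By (F1) and \eqref{eqtype},
\[
N(M)=N(M_0)+\sum_\cK\big(T(\cK)\cap\R^H\big),
\]
which therefore also takes finitely many values.
\end{proof}

We define a quasi-order $\leq$ on modules of depth $d$ with a given number of ports, by induction on $d$. At depth $0$ it is equality. At depth $d+1$, label the graph of a component as follows. A vertex $v$ has label $(\gamma(v),M_v)$. An edge $e$ from $u$ to $v$ has label $(\gamma(u),\gamma(v),M_e)$. One label is at most another if they are of the same kind, their contents are equal, and their modules are related by $\leq$. Then:
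\begin{itemize}
\item $\cK\leq\cK'$ means that $T(\cK)=T(\cK')$ and the labelled graphs satisfy $G\leq G'$;
\item $M\leq M'$ means that $M_0=M_0'$, that $N(M)=N(M')$, and that some injection $\sigma$ from the components of $M$ to those of $M'$ satisfies $\cK\leq\sigma(\cK)$ for all $\cK$.
\end{itemize}

\begin{lemma}\label{lemwqo}
For each depth and number of ports, $\leq$ is a wqo.
\end{lemma}

\begin{proof}
This is clear at depth $0$. If it holds at depth $d$ for every number of ports, then the labels form a wqo, since there are finitely many contents. By Lemmas~\ref{lemRS} and~\ref{lemnet}, the components form a wqo. By Lemmas~\ref{lemHig} and~\ref{lemnet}, so do the modules of depth $d+1$.
\end{proof}

\begin{lemma}[From graphs to networks]\label{lemred}
If $M\leq M'$, then $M$ becomes a reduction of $M'$ after a renaming which fixes the ports. The same holds for components $\cK\leq\cK'$.
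\end{lemma}

\begin{proof}
At depth $0$ take $W=0$. Assume the result at depth $d$, and first let $\cK\leq\cK'$ be components whose pieces have depth $d$.

\emph{The subspace $W$.} Since $G'$ is connected, we can enlarge the branch sets until they partition its vertex set $V'$. Choose a spanning tree of each branch set. As $G$ is loopless, no edge $e^*$ lies in one of these trees. To each piece $A$ of $\cK'$ assign a subspace $W_A\subseteq\cS(A)$.
\begin{itemize}
\item If $A=M'_{a^*}$ for a vertex or edge $a$ of $G$, call $A$ \emph{kept}. By induction, some copy $\widetilde M_a$ of $M_a$, with the same ports as $A$, is a reduction of $A$. Let $W_A$ be the subspace witnessing this.
\item If $A$ belongs to a tree edge, call $A$ \emph{contracted}, and let $W_A=\cS(A)$.
\item Otherwise call $A$ \emph{deleted}, and let $W_A=W^0(A)$.
\end{itemize}
Put $W=\sum_AW_A$. It is spanned by vectors of reversible reactions.

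Rename each vertex $v$ of $G$ as $v^*$, and rename the internal species of each $M_a$ as in $\widetilde M_a$. The vertex set $V$ and species set $X$ of $\cK$ are now sets of species of $\cK'$. Contents agree on $V$, so $q_\cK$ is the restriction of $q_{\cK'}$.

Let $\Delta$ be the span of the vectors $\bar s-\bar t$ with $s$ and $t$ in the same branch set. It is the sum of the net spaces of the contracted pieces, so $\Delta\subseteq W$. Since $V$ has exactly one vertex in each branch set,
\begin{equation}\label{eqsplit}
\R^{H\cup V'}=\R^{H\cup V}\oplus\Delta,\qquad \Delta\subseteq\ker q_{\cK'} .
\end{equation}

\emph{Condition (M1).} Suppose that $w=\sum_Aw_A\in\R^X$ with $w_A\in W_A$. By (F1), each $w_A$ vanishes on the internal species of $A$ outside $X$. If $A$ is kept, $w_A$ is therefore supported on the species of $\widetilde M_a$, and so is zero by (M1) for that reduction. If $A$ is deleted, $w_A$ is supported on the ports of $A$, and so is zero by (F2). If $A$ is contracted, then $w_A\in N(A)\subseteq\Delta$. Thus $w\in\Delta\cap\R^X$, which is zero by \eqref{eqsplit}.

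\emph{Condition (M3).} For a vertex $v$, the piece $M_v$ is $\widetilde M_v$. For an edge $e$ from $u$ to $v$, let $e^*$ run from $u'\in B_u$ to $v'\in B_v$. Then $\widetilde M_e$ is obtained from $M_e$ by substituting $u'$ for $u$ and $v'$ for $v$. The edge labels ensure that $\gamma(u')=\gamma(u)$. Hence $u'-u=\bar u'-\bar u\in\Delta$, and likewise $v'-v\in\Delta$. So corresponding complexes of $M_e$ and $\widetilde M_e$ differ by elements of $W$. In both cases, lifts of the reactions of $\widetilde M_a$ serve as lifts of the reactions of $M_a$.

\emph{Condition (M2).} Let $\Sigma=\cS(\cK)+W$. By (M3), $\Sigma\subseteq\cS(\cK')$. For the converse we show that $\cS(A)\subseteq\Sigma$ for each piece $A$ of $\cK'$. This is clear if $A$ is contracted. If $A$ is kept, then $\cS(A)=\cS(\widetilde M_a)+W_A$, and $\cS(\widetilde M_a)\subseteq\Sigma$ by the previous paragraph. If $A$ is deleted, then $\cS(A)=N(A)+W_A$. Using \eqref{eqtype}, the equality of types and \eqref{eqsplit}, we get
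\[
N(A)\subseteq q_{\cK'}^{-1}(T(\cK'))=q_\cK^{-1}(T(\cK))+\Delta\subseteq\Sigma .
\]
This proves the claim for components.

Now let $M\leq M'$ have depth $d+1$. Let $W$ be the sum of the subspaces just constructed for the pairs $\cK\leq\sigma(\cK)$, and of the subspaces $W^0(\cK')$ for the remaining components $\cK'$ of $M'$, regarded as modules with ports $H$. Condition (M3) is clear, as $M_0=M_0'$. Condition (M1) follows from (F1), one component at a time. For (M2) it remains only to observe that each remaining component satisfies
\[
N(\cK')\subseteq N(M')=N(M)\subseteq\cS(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmwqo}]
For described CRNs of width at most $k$, write $\cR\leq\cR'$ if they have the same number of ports, the same additional reactions on the ports, and modules with $M\leq M'$. The first two items have finitely many possible values, so this is a wqo by Lemma~\ref{lemwqo}. Conditions (M1)--(M3) remain true when the same reactions on the ports are added to $M$ and to $M'$. So by Lemma~\ref{lemred}, $\cR\leq\cR'$ implies that $\cR$ is a minor of $\cR'$.
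\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmatoms}]
Let $U$ be the set of described CRNs of width at most $k$ with the property. Since $\leq$ is a wqo, there is a finite set $U_0\subseteq U$ such that every member of $U$ lies above a member of $U_0$. Conversely, any described CRN above a member of $U_0$ has the property, by heritability.

(a) Each member of $U_0$ has a minor which is an atom, because passing to a proper minor lowers the total number of species and reactions. Choose one such atom for each member to form $\mathcal{A}$.

(b) It suffices to show that, for a fixed described module $M$, we can test $M\leq M'$ in time polynomial in the size of the description of $M'$. We use induction on depth. Net spaces and types are computed by linear algebra. Label comparisons are polynomial by the inductive hypothesis.

As $M$ is fixed, there are polynomially many choices for the injection $\sigma$ and for all the vertices $v^*$ and edges $e^*$. For each choice compatible with the labels, we must decide whether there are disjoint branch sets, with $B_v$ containing $v^*$ and the appropriate ends of the edges $e^*$. These prescribed sets have bounded total size, so Lemma~\ref{lemalg} applies.

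Finally, a description of a $k$-hub network can be found in polynomial time by trying each set $H$ of at most $k$ species. On each connected component of the graph of non-hubs, the content of one vertex has boundedly many possible values, and it determines the others by Definition~\ref{defhub}(ii).
\end{proof}

\subsection{Proofs of Theorems~\ref{thminf} and~\ref{thmpaths}}

\begin{proof}[Proof of Theorem~\ref{thminf}]
Let $\delta_i=P_{i+1}-P_i-P_1$. The vectors $P_1,\delta_1,\ldots,\delta_{n-1}$ form a basis of $\R^n$, and $P_n=nP_1+\sum_i\delta_i$. Taking $W$ to be the span of the $\delta_i$ gives the reduction $0\rev P_1$, $nP_1\rev(n+1)P_1$. For small $\eta>0$, its vector field $\eta-x+x^n-\eta x^{n+1}$ has simple positive zeros near $0$ and $1$. So $\mathcal{P}_n$ admits MPNE, by Theorem~\ref{thminh}.

Every minor of a reversible CRN is, up to renaming, a reduction of it. Indeed, suppose that $\cR$ is a reduction of $\cR'$ via $W$, and that $\cR'$ is a reduction of a reversible CRN $\cR''$ via $W'$. Then $W+W'$ satisfies (M1)--(M3) for $\cR$ and $\cR''$. It is spanned by the generators of $W'$ and the vectors of lifts of the reactions spanning $W$, and these lifts are reversible.

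So let $\cR$, with species $X$, be a reduction of $\mathcal{P}_n$ via $W$. Then $W$ is spanned by part of the basis above, and $\R^n=\R^X\oplus W$. Let $\pi$ be the projection onto $\R^X$ along $W$. The nonzero images of the basis vectors form a basis of $\R^X$. By (M2) and (M3), they are, up to sign, exactly the reaction vectors of $\cR$.

Suppose that $\cR$ contains the image of neither direction of $P_n\rev P_n+P_1$. Then each member $b$ of this basis is, up to sign, the vector of just one reaction of $\cR$ and possibly its reverse. At an equilibrium the net rate along each $b$ is zero. For positive $x$ this is either impossible or determines $x^b$. So there is at most one positive equilibrium.

Hence, if $\cR$ admits MPNE, then $\pi P_1\neq0$ and $\pi P_n=n\,\pi P_1+\sum_i\pi\delta_i$ is a complex of $\cR$. Thus $\pm n$ is a coordinate of a complex of $\cR$ in a basis consisting of reaction vectors of $\cR$. For fixed $\cR$, only finitely many numbers arise in this way.
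\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpaths}]
Write $y_1=t_1+2s_2$ and $y_2=t_2+2s_1$.

\emph{Necessity.} We use a determinant expansion of the kind familiar from injectivity criteria \cite{CF}. Suppose that there are two distinct positive equilibria. Then minus the average of the Jacobian matrix along the segment between them is singular. Column $v$ of this matrix is a combination, with positive coefficients, of the following vectors: $v$ itself, $v-w$ for each arc $(v,w)$, and $y_i$ if $v$ occurs in $y_i$.

Expand the determinant by choosing one of these vectors in each column. Choosing $v$ in every column gives a positive term, so some other choice gives a negative term. In that choice the selected arcs contain no cycle, and neither $y_i$ is selected twice. So the arcs form a forest. Each tree is directed towards a root, in whose column either the root itself or some $y_i$ is selected.

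Adding multiples of the arc columns to the other columns replaces each species by the root of its tree. The determinant thereby reduces to that of a matrix indexed by the roots where some $y_i$ is selected. Its entries are the sums of the coefficients of the selected $y_i$ over the trees of these roots. Its diagonal entries are positive, so to have negative determinant it must be $2\times2$.

Let $y_i$ be selected at the root $r_i$, which has coefficient $a_i\in\{1,2\}$ in $y_i$. The diagonal entry in this column is at least $a_i$. The off-diagonal entry is $3-a_i$ if the other species of $y_i$ lies in the tree of the other root, and is $0$ otherwise. A negative determinant requires $(3-a_1)(3-a_2)>a_1a_2$, which forces $a_1=a_2=1$. So $r_i=t_i$, and both off-diagonal entries are nonzero. Thus $s_1$ lies in the tree of $t_1$ and $s_2$ lies in the tree of $t_2$. This gives the required paths.

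\emph{Sufficiency.} Given the paths, keep only the reactions $0\to s_i$, with rate constant $c$, and the following reactions with rate constant $1$: the arcs of the paths, $t_i\to0$, $y_i\to0$, and $0\rev v$ for $v$ on neither path. This CRN has full rank, so it is a reduction of $\mathcal{N}(D)$ with $W=0$.

Let $p$ and $q$ be the concentrations of $s_1$ and $s_2$. The equilibrium equations of the other species are triangular, with nonzero diagonal. They determine positive values for these species, in particular $p/(1+q^2)$ for $t_1$ and $q/(1+p^2)$ for $t_2$. With $\phi(p)=p^2/(1+p^2)$, the remaining equations are
\begin{equation}\label{eqpq}
p+2q\,\phi(p)=c,\qquad q+2p\,\phi(q)=c .
\end{equation}
The difference of the left-hand sides is
\[
(p-q)\,\frac{1+(p+q)^2-p^2q^2}{(1+p^2)(1+q^2)} .
\]
For $q>1$, the equation $p^2q^2=1+(p+q)^2$ has a positive root $p$, and $p\to1$ as $q\to\infty$. Take $q$ large and define $c$ by \eqref{eqpq}. Then $(p,q)$ and $(q,p)$ are distinct solutions. At both, the Jacobian determinant of \eqref{eqpq} is
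\[
(1+2q\phi'(p))(1+2p\phi'(q))-4\phi(p)\phi(q)\geq 2q\phi'(p)-3 .
\]
This is positive for large $q$, since $\phi'(1)=1/2$. So both equilibria are nondegenerate, and Theorem~\ref{thminh} completes the proof.
\end{proof}

\section{Conclusions}

For CRNs of bounded width, the programme of explaining dynamics by inheritance can be completed: each heritable behaviour has a finite list of atoms which accounts for all of its occurrences. The proof uses nothing about the behaviour except that it passes upward from minors. Further inheritance theorems can only shorten the lists, since a transitive extension of a wqo is again a wqo.

Two limitations remain. First, the lists are not produced by the proof. Proposition~\ref{proptwo} shows that they can be very short, but we do not know whether their size can be bounded by a computable function of $k$, even for MPNE. Second, irreversible reactions are allowed only among a bounded number of species, or where they depend locally on reversible ones. Theorem~\ref{thmpaths} rules out an efficient test in general, unless $\mathrm{P}=\mathrm{NP}$. It does not rule out finite lists for a suitable directed notion of minor. Whether such lists exist for irreversible modification systems with a bounded number of enzymes seems the natural next question.

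\end{document}
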